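% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification1200
\TagsOnRight

\def\mult{\operatorname{mult}}
\def\rank{\operatorname{rank}}
\def\wt{\operatorname{wt}}

\topmatter
\title A short proof of the multiplicity formula for points on Schubert
varieties in Grassmannians
\endtitle
\rightheadtext{Multiplicities of points on Schubert varieties}
\abstract
We give a short proof of Krattenthaler's theorem, conjectured by Kreiman
and Lakshmibai, that the multiplicity of a point on a Schubert variety in
a Grassmannian counts certain maximal sets of reflections. The main step
is to substitute a sum of truncated rank one matrices into a polynomial
and to read off one coefficient. The proof is valid in every
characteristic, and it also yields the Hilbert function of the tangent
cone.
\endabstract
\endtopmatter
\document

\subhead 1. Introduction\endsubhead
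Kreiman and Lakshmibai \cite{13, Conjecture~2} predicted that the {\it
multiplicity\/} of a point on a Schubert variety in a Grassmannian can be
found by counting sets of reflections. This was confirmed by Krattenthaler
\cite{11}. His proof is the last of several steps. Standard monomial
theory gives a recurrence for the multiplicities \cite{14}, the recurrence
is solved by a determinant \cite{16}, the determinant counts
nonintersecting lattice paths \cite{10}, and the paths are in bijection
with the sets of reflections \cite{11}. Our aim is to obtain the theorem
directly from the rank conditions that define a Schubert variety.

Other routes are known. Kodiyalam and Raghavan \cite{9} and, independently,
Kreiman (see \cite{12}) determined the Hilbert function of the tangent
cone by combining standard monomial theory with a bijection of
Robinson--Schensted--Knuth type. Gr\"obner degenerations of the relevant
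varieties have been obtained by induction, using geometric vertex
decompositions \cite{7, 8} or liaison \cite{2}. Formulas in terms of
excited Young diagrams come from equivariant cohomology and $K$-theory
\cite{3, 5}. We need none of these tools, nor any bijection or induction
over Schubert varieties. Beyond the basic facts recalled in Section~2, the
only result that we quote is Krull's principal ideal theorem.

The closest earlier argument is that of Sturmfels and Sullivant
\cite{18, Sec.~4}, which builds on work of Simis and Ulrich \cite{17}. They
find a Gr\"obner basis for the variety of matrices of rank at most $r$ by
writing such a matrix as a sum of $r$ matrices of rank at most one, and by
splitting monomials accordingly. We borrow this idea. Our contribution is
to truncate the summands so that all the rank conditions of a Schubert
variety hold at once (see (3.3)), and to reduce the rest of the argument
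to the extraction of a single coefficient.

Section~2 contains the statement of the theorem and the local equations of
a Schubert variety. The proof occupies Section~3. In Section~4 we record
what it gives for the Hilbert function, and we indicate the origins of the
individual steps.

\subhead 2. Sets of reflections and local equations for Schubert varieties
in Grassmannians\endsubhead
Let $K$ be an algebraically closed field of any characteristic, and let
$1\le d\le n$. Write $e_1,\dots,e_n$ for the standard basis of $K^n$, and
$F_k$ for the span of $e_1,\dots,e_k$. Throughout, $k$ ranges over
$1,\dots,n-1$. For a set $U$ of integers we put $U_{>k}=\{u\in U:u>k\}$.

We represent a coset in $S_n/(S_d\times S_{n-d})$ by its unique element
that increases on $\{1,\dots,d\}$ and on $\{d+1,\dots,n\}$. The coset is
determined by the set of the first $d$ values of any of its elements. Let
$w$ and $\tau$ be two cosets, with associated sets $I$ and $J$,
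respectively, and put
$$r_k=\vert I_{>k}\vert-\vert J_{>k}\vert.$$
In the {\it Bruhat order\/} we have $\tau\le w$ if and only if $r_k\ge0$
for all $k$. We assume this from now on.

The {\it Schubert variety\/} $X(w)$ consists of the $d$-dimensional
subspaces of $K^n$ whose image in $K^n/F_k$ has dimension at most
$\vert I_{>k}\vert$ for all $k$. It carries the reduced structure, and it
is irreducible, being the closure of a Schubert cell (see
\cite{1, Sec.~9.4}). By ``the point $\tau$'' we mean the span of the
vectors $e_a$, $a\in J$. Every point of $X(w)$ can be moved to a point of
this kind by an invertible upper triangular matrix, and such matrices
preserve $X(w)$. If the Hilbert series of the tangent cone to $X(w)$ at
$\tau$ is written as $Q(z)/(1-z)^D$, where $Q$ is a polynomial with
$Q(1)\ne0$, then the {\it multiplicity\/} $\mult_\tau X(w)$ is $Q(1)$.

By a {\it reflection\/} we mean a transposition $(p,q)$ with
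$1\le p\le d<q\le n$. Reflections $s_i=(p_i,q_i)$ form a {\it chain of
commuting reflections\/} $s_1>\dots>s_t$ if $p_1<\dots<p_t$ and
$q_1>\dots>q_t$. As in \cite{11}, we consider two conditions on a set $S$
of reflections:
\roster
\item"(S1)" We have $\tau s_1\cdots s_t\le w$ for each chain of commuting
reflections $s_1>\dots>s_t$ in $S$.
\item"(S2)" No set of reflections that properly contains $S$ satisfies
(S1).
\endroster

The result to be proved is \cite{11, Theorem~1}.

\proclaim{Theorem 1}
For all $\tau\le w$ in $S_n/(S_d\times S_{n-d})$, the multiplicity
$\mult_\tau X(w)$ equals the number of sets of reflections that satisfy
{\rm(S1)} and {\rm(S2)}.
\endproclaim

We shall work in the usual coordinates around $\tau$. Consider matrices
$x=(x_{ab})$ with rows indexed by $a\in J$ and columns indexed by
$b\in\{1,\dots,n\}\setminus J$. Sending $x$ to the span of the vectors
$e_a+\sum_b x_{ab}e_b$, $a\in J$, identifies the space of these matrices
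with an open subset of the Grassmannian, and the zero matrix with $\tau$.
Let $x[R_k]$ be the submatrix of $x$ that occupies the rectangle of
positions
$$R_k=\{(a,b):a\le k<b\}.$$
Modulo $F_k$, the vectors with $a\le k$ span a space of dimension
$\rank x[R_k]$. Each vector with $a>k$ adds one to the dimension, since no
other vector involves $e_a$. Hence the part of $X(w)$ in this open subset
is
$$Y=\{x:\rank x[R_k]\le r_k\text{ for all }k\}.\tag2.1$$
The variety $Y$ is irreducible and stable under multiplication by scalars.
Its coordinate ring $A$ is therefore a graded domain, generated in degree
one by the $x_{ab}$, and $A$ is also the coordinate ring of the tangent
cone at $\tau$.

For example, let $n=6$, $J=\{1,2,4\}$ and $I=\{3,4,6\}$. Then
$(r_1,\dots,r_5)=(1,2,1,1,1)$, and $Y$ consists of the $3\times3$ matrices
whose last two columns are linearly dependent.

\subhead 3. Proof of Theorem 1\endsubhead
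We identify the reflection $(p,q)$ with the matrix position
$(\tau(p),\tau(q))$. Chains of commuting reflections then become sets of
positions $\{(a_1,b_1),\dots,(a_t,b_t)\}$ with $a_1<\dots<a_t$ and
$b_1>\dots>b_t$. We call such a set a {\it chain}, and we say that it {\it
ends\/} in $(a_t,b_t)$. A set of positions is {\it admissible\/} if it
satisfies (S1). A monomial $M=\prod x_{ab}^{m_{ab}}$ is {\it admissible\/}
if its support $\{(a,b):m_{ab}>0\}$ is. The {\it weight\/} of $M$ is the
integer
$$\wt M=\sum_{a,b}a\cdot b\cdot m_{ab}.$$

The theorem rests on two claims.

\proclaim{Claim 1}
The admissible monomials form a basis of $A$. Any other monomial is equal
in $A$ to a linear combination of admissible monomials of strictly larger
weight.
\endproclaim

\proclaim{Claim 2}
All maximal admissible sets have the same cardinality.
\endproclaim

Indeed, if we group the basis elements of Claim~1 by their supports, we
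find that the Hilbert series of $A$ is
$$\sum_{S\text{ admissible}}\left(\frac z{1-z}\right)^{\vert S\vert}.
\tag3.1$$
Let $D$ be the cardinality in Claim~2. Multiply (3.1) by $(1-z)^D$ and set
$z=1$. Each maximal admissible set contributes $1$, and every other
admissible set contributes $0$. This gives Theorem~1.

\smallskip
Next we deduce Claim~2 from Claim~1. Let $\varepsilon$ be an
indeterminate, and let $B$ be the subalgebra of
$A[\varepsilon,\varepsilon^{-1}]$ generated over $K$ by $\varepsilon$ and
the elements $y_{ab}=\varepsilon^{-ab}x_{ab}$. It is a finitely generated
domain. For each monomial $M$ we have $M(y)=\varepsilon^{-\wt M}M(x)$. So,
by Claim~1, the admissible monomials in the $y_{ab}$ form a basis of $B$
over $K[\varepsilon]$, and all other monomials in the $y_{ab}$ lie in
$\varepsilon B$. Thus $B/\varepsilon B$ is a polynomial ring modulo the
ideal spanned by the non-admissible monomials. In other words, the
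hypersurface $\varepsilon=0$ in the irreducible affine variety with
coordinate ring $B$ is the union of the coordinate subspaces $K^S$, with
$S$ admissible. Its irreducible components are the $K^S$ with $S$ maximal.
By Krull's principal ideal theorem \cite{4, Theorems~I.1.8A and~I.1.11A},
each component of the zero set of a nonzero function on an irreducible
affine variety has codimension one. Hence $\vert S\vert=\dim B-1$ for each
maximal $S$.

\smallskip
It remains to prove Claim~1. We begin with an observation on weights. The
{\it content\/} of a monomial is the pair formed by the multiset of its row
indices and the multiset of its column indices. If $a<a'$ and $b>b'$, then
the exchange
$$x_{ab}\,x_{a'b'}\longrightarrow x_{ab'}\,x_{a'b}\tag3.2$$
preserves the content and increases the weight by $(a'-a)(b-b')>0$. This
has two consequences.
\roster
\item"(W1)" Among the monomials of a minor, exactly one is supported on a
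chain, and it has strictly the smallest weight. (Any other one can be made
lighter by reversing (3.2).)
\item"(W2)" Among the monomials of a given content, exactly one has no
two-element chain in its support, namely the one that pairs the row and
column indices in weakly increasing order. It has strictly the largest
weight. (Any other one can be made heavier by (3.2).)
\endroster

We now establish four assertions. Claim~1 is the conjunction of A2 and A4.

\smallskip
A1. {\it A set $S$ is admissible if and only if, for every $k$, each chain
in $S\cap R_k$ has at most $r_k$ elements.}

Let $C$ be a chain, with reflections $s_1>\dots>s_t$. The set $U$
associated with $\tau s_1\cdots s_t$ arises from $J$ by replacing $a$ by
$b$ for each $(a,b)\in C$. Such a replacement increases the number of
elements greater than $k$ by one if $(a,b)\in R_k$, and does not increase
it otherwise. Therefore
$$\vert U_{>k}\vert-\vert J_{>k}\vert\le\vert C\cap R_k\vert,$$
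with equality if $C\subseteq R_k$. The relation $\tau s_1\cdots s_t\le w$
says that the left-hand side is at most $r_k$ for all $k$. The case of
equality proves ``only if''. The inequality proves ``if'', because
$C\cap R_k$ is again a chain.

\smallskip
A2. {\it A non-admissible monomial $N$ is equal in $A$ to a linear
combination of admissible monomials of strictly larger weight.}

By A1, the support of $N$ contains a chain of $r_k+1$ positions in some
$R_k$. The minor on the rows and columns of this chain is a minor of
$x[R_k]$, so it vanishes on $Y$. By (W1), this relation expresses $N$ as a
(possibly empty) linear combination of heavier monomials of the same
degree. We repeat this for those among them that are not admissible. The
process stops, since there are only finitely many monomials of each
degree.

\smallskip
A3. {\it Put $h(a,b)=\min\{r_a,r_{a+1},\dots,r_{b-1}\}$ if $a<b$, and
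$h(a,b)=d$ if $a>b$. Then, for all $u_{at},v_{bt}\in K$, the matrix with
entries}
$$x_{ab}=\sum_{t=1}^{h(a,b)}u_{at}v_{bt}\tag3.3$$
{\it belongs to $Y$.}

Fix $k$. For $(a,b)\in R_k$ we have $h(a,b)=\min\{\alpha_a,\beta_b\}$,
where $\alpha_a=\min\{r_a,\dots,r_k\}$ and
$\beta_b=\min\{r_k,\dots,r_{b-1}\}$. Both numbers are at most $r_k$. Let
$\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false.
Then, for $(a,b)\in R_k$,
$$x_{ab}=\sum_{t=1}^{r_k}\big(\chi(t\le\alpha_a)\,u_{at}\big)
\big(\chi(t\le\beta_b)\,v_{bt}\big).$$
So $x[R_k]$ is a sum of $r_k$ matrices of rank at most one, and the
condition in (2.1) holds.

(In the example of Section~2, the values of $h$ in the first column are
$1,2,3$, and all other values are $1$.)

\smallskip
A4. {\it A nonzero linear combination $f$ of admissible monomials does not
vanish identically on $Y$.}

Since $K$ is infinite, it suffices by A3 to show that the substitution
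(3.3) turns $f$ into a nonzero polynomial in the $u_{at}$ and $v_{bt}$.

Let $M=\prod x_{ab}^{m_{ab}}$ be a monomial of least weight among those
that occur in $f$, and let $S$ be its support. For $(a,b)\in S$, let the
{\it depth\/} $\delta(a,b)$ be the largest cardinality of a chain in $S$
that ends in $(a,b)$. Such a chain has at most $d$ elements, and if
$a\le k<b$ then it lies entirely in $R_k$. Hence A1 gives
$$\delta(a,b)\le h(a,b).\tag3.4$$
Write $M=M_1M_2\cdots M_d$, where $M_t$ collects the factors of depth $t$.
No two of the $M_t$ have a variable in common. Moreover, the support of
$M_t$ contains no two-element chain, because the depth increases strictly
along any chain in $S$. We shall determine the coefficient of
$$\mu=\prod_{(a,b)\in S}
\big(u_{a,\delta(a,b)}\,v_{b,\delta(a,b)}\big)^{m_{ab}}$$
in $f$ after the substitution.

Let $N$ be any monomial that occurs in $f$. To expand $N$ under (3.3), we
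choose an index $t\le h(a,b)$ for each factor $x_{ab}$ of $N$, repeated
factors being treated separately. Given such a choice, let $N_t$ be the
product of the factors for which $t$ was chosen. The choice produces $\mu$
if and only if $N_t$ has the same content as $M_t$ for every $t$. In that
case (W2) gives $\wt N_t\le\wt M_t$, with equality only if $N_t=M_t$. On
the other hand, by the choice of $M$,
$$\sum_t\wt N_t=\wt N\ge\wt M=\sum_t\wt M_t.$$
It follows that $N_t=M_t$ for all $t$. Thus $N=M$, and the index chosen
for each factor is its depth. By (3.4), this one choice is in fact
available. Consequently, the coefficient of $\mu$ is equal to the
coefficient of $M$ in $f$, which is not zero.

This completes the proof of Claim~1, and hence of Theorem~1.\quad\qed

\subhead 4. The Hilbert function of the tangent cone at a point\endsubhead
Claim~1 contains more than the multiplicity. It also reproves the
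following result from \cite{9, 12}, whose first part is Conjecture~1 of
\cite{13}.

\proclaim{Theorem 2}
The value at $m$ of the Hilbert function of the tangent cone to $X(w)$ at
$\tau$ is the number of multisets of $m$ reflections that satisfy
{\rm(S1)}. The ideal of the tangent cone is generated by the minors of
size $r_k+1$ of the matrices $x[R_k]$, $k=1,\dots,n-1$.
\endproclaim

\demo{Proof}
These multisets correspond to the admissible monomials of degree $m$, so
the first statement follows from Claim~1. The rewriting in A2 uses only
the given minors. Modulo these, any polynomial that vanishes on $Y$ is
therefore congruent to a linear combination of admissible monomials, and
this combination is zero by A4.\quad\qed
\enddemo

\remark{Remarks}
(1) Conjecture~2 of \cite{13} is stated for sets of maximum cardinality,
whereas the proof in \cite{11} treats sets that are maximal under
inclusion. By Claim~2 these are the same sets, so both versions have been
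proved.

(2) Several of the steps above have known origins. Assertion A1 is a form
of the ``chain condition'' of \cite{11}. Assertion A2 is the usual
reduction by leading terms of minors, as in \cite{13}, and (W1) and (W2)
are instances of the rearrangement inequality. The partition by depth is
the one in Mirsky's theorem \cite{15}, and it is used in the present
setting in \cite{9, 13}. Assertion A4 is an explicit version, for the sum
(3.3), of the principle that the initial ideal of a join is contained in
the join of the initial ideals \cite{17}, \cite{18, Theorem~4.1}. Finally,
the passage from Claim~1 to Claim~2 is the standard argument for the
purity of an initial complex of a prime ideal; see Kalkbrener and
Sturmfels \cite{6}.
\endremark

\Refs

\ref\no 1\by W. Fulton\book Young tableaux\publ Cambridge University
Press\publaddr Cambridge\yr 1997\endref

\ref\no 2\by E. Gorla, J. C. Migliore and U. Nagel\paper Gr\"obner bases
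via linkage\jour J. Algebra\vol 384\yr 2013\pages 110--134\endref

\ref\no 3\by W. Graham and V. Kreiman\paper Excited Young diagrams,
equivariant $K$-theory, and Schubert varieties\jour Trans. Amer. Math.
Soc.\vol 367\yr 2015\pages 6597--6645\endref

\ref\no 4\by R. Hartshorne\book Algebraic geometry\publ Springer\publaddr
New York\yr 1977\endref

\ref\no 5\by T. Ikeda and H. Naruse\paper Excited Young diagrams and
equivariant Schubert calculus\jour Trans. Amer. Math. Soc.\vol 361\yr
2009\pages 5193--5221\endref

\ref\no 6\by M. Kalkbrener and B. Sturmfels\paper Initial complexes of
prime ideals\jour Adv. Math.\vol 116\yr 1995\pages 365--376\endref

\ref\no 7\by A. Knutson\paper Schubert patches degenerate to subword
complexes\jour Transform. Groups\vol 13\yr 2008\pages 715--726\endref

\ref\no 8\by A. Knutson, E. Miller and A. Yong\paper Gr\"obner geometry of
vertex decompositions and of flagged tableaux\jour J. reine angew.
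Math.\vol 630\yr 2009\pages 1--31\endref

\ref\no 9\by V. Kodiyalam and K. N. Raghavan\paper Hilbert functions of
points on Schubert varieties in Grassmannians\jour J. Algebra\vol 270\yr
2003\pages 28--54\endref

\ref\no 10\by C. Krattenthaler\paper On multiplicities of points on
Schubert varieties in Grassmannians\jour S\'em. Lothar. Combin.\vol 45\yr
2001\finalinfo Article B45c\endref

\ref\no 11\by C. Krattenthaler\paper On multiplicities of points on
Schubert varieties in Gra\ss mannians II\jour J. Algebraic Combin.\vol
22\yr 2005\pages 273--288\finalinfo arXiv:math/0112285 (we follow the
numbering of the 2001 preprint)\endref

\ref\no 12\by V. Kreiman\paper Local properties of Richardson varieties in
the Grassmannian via a bounded Robinson--Schensted--Knuth
correspondence\jour J. Algebraic Combin.\vol 27\yr 2008\pages
351--382\endref

\ref\no 13\by V. Kreiman and V. Lakshmibai\paper Multiplicities of
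singular points in Schubert varieties of Grassmannians\inbook Algebra,
arithmetic and geometry with applications\publ Springer\publaddr Berlin\yr
2004\pages 553--563\endref

\ref\no 14\by V. Lakshmibai and J. Weyman\paper Multiplicities of points
on a Schubert variety in a minuscule $G/P$\jour Adv. Math.\vol 84\yr
1990\pages 179--208\endref

\ref\no 15\by L. Mirsky\paper A dual of Dilworth's decomposition
theorem\jour Amer. Math. Monthly\vol 78\yr 1971\pages 876--877\endref

\ref\no 16\by J. Rosenthal and A. Zelevinsky\paper Multiplicities of
points on Schubert varieties in Grassmannians\jour J. Algebraic
Combin.\vol 13\yr 2001\pages 213--218\endref

\ref\no 17\by A. Simis and B. Ulrich\paper On the ideal of an embedded
join\jour J. Algebra\vol 226\yr 2000\pages 1--14\endref

\ref\no 18\by B. Sturmfels and S. Sullivant\paper Combinatorial secant
varieties\jour Pure Appl. Math. Q.\vol 2\yr 2006\pages 867--891\endref

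\endRefs
\enddocument
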